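\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\vec{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PaP}{$\mathcal{P}a\mathcal{P}$}

\title{SuShis without higher moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janvresse, Roy and de la Rue proved that, over certain infinite measure preserving transformations, an ergodic equivariant point process with moments of all orders is a superposition of shifted Poisson processes (a SuShi). They asked whether two moments are enough. We show that, if the transformation has two-fold minimal self-joinings and its powers have a weak limit of Chacon type, then an ergodic point process is a SuShi if and only if it is uniformly integrable. So a moment of any order $q>1$ is enough, whereas order $1$ is not. This applies to their example, the nearly finite Chacon transformation. The weak limit alone makes every ergodic self-joining of the Poisson suspension a Poisson joining, and we deduce that this last property is generic.
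\end{abstract}

\maketitle

\section{Introduction}

The theorem of Foia\c{s} and Str\u{a}til\u{a} \cite{FS} recognizes a Gaussian process from second order data: for suitable spectral measures, an ergodic stationary process has no choice but to be Gaussian. It is the starting point of the study of Gaussian systems all of whose ergodic self-joinings are Gaussian \cite{LPT}.

Janvresse, Roy and de la Rue \cite{sushis} found a counterpart for Poisson processes. Unlike its Gaussian model, it requires moments of all orders. Their paper ends with three questions. Are moments of order $2$ sufficient? Do similar results hold over a base with uncountably many ergodic self-joinings? Is it common or rare for a Poisson suspension to have only Poisson joinings as ergodic self-joinings? We answer the last two questions. We answer the first one, with the optimal integrability condition, for a class of transformations containing their example.

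\subsubsection*{Notations}
For $\x=(x_1,\dots,x_J)$ and $v\in\ZZ^J$, we write $T^v\x:=(T^{v_1}x_1,\dots,T^{v_J}x_J)$. We set $\one:=(1,\dots,1)\in\ZZ^J$ and $s\wedge t:=\min(s,t)$.

\subsection{$T$-point processes and SuShis}

We use the setting of \cite{sushis}. The space $X$ is complete separable metric, $\mu$ is a continuous, infinite, boundedly finite Borel measure on $X$, and $T$ is an invertible transformation preserving $\mu$. We denote by $\A_f$ the family of Borel sets of finite measure, by $X^*$ the space of boundedly finite simple counting measures, and by $T_*$ the pushforward by $T$. An element of $X^*$ is identified with its set of atoms.

A \emph{$T$-point process} on an invertible probability preserving system $(\Omega,\PP,S)$ is a random variable $N:\Omega\to X^*$ such that $N\circ S=T_*N$, and $N(A)=0$ a.s.\ whenever $\mu(A)=0$. We call it \emph{ergodic} when $S$ is ergodic. It has \emph{moments of order $q$} if $\EE[N(A)^q]<\infty$ for all $A\in\A_f$, and it is \emph{integrable} if this holds for $q=1$. If $T$ is ergodic, the intensity $\EE[N(\cdot)]$ of an integrable $T$-point process is a multiple of $\mu$.

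A \emph{SuShi} is a process of the form
\[
N=\sum_{i\in I}\sum_{k\in F_i}T_*^kN_i ,
\]
where the $N_i$ are countably many independent Poisson $T$-point processes of intensities $\alpha_i\mu$, the sets $F_i\subset\ZZ$ are finite, and $\sum_i\alpha_i\#F_i<\infty$.

Theorem~3.4 of \cite{sushis} states that an ergodic $T$-point process with moments of all orders is a SuShi, provided that for every $n\ge1$:
\begin{itemize}
\item[(P1)] $T^{\times n}$ is ergodic for $\mu^{\otimes n}$;
\item[(P2)] every boundedly finite $T^{\times n}$-invariant measure with absolutely continuous marginals is conservative, and its ergodic components are products of graph measures arising from powers of $T$.
\end{itemize}
These properties hold for the nearly finite Chacon transformation \cite{nfc}, the only published example we know of. The theorem was extended to random measures in \cite{splittings}, where two moments suffice in the diffuse case. For point processes, the moment assumption has to our knowledge never been weakened.

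\subsection{Results}

We work with two properties of $T$.
\begin{itemize}
\item[(W)] There are integers $n_j$, and a probability $p$ on $\ZZ$ whose support $\Lambda$ is finite and not contained in a coset of a proper subgroup, such that
\[
\mu(A\cap T^{-n_j}B)\xrightarrow[j\to\infty]{}\sum_{k\in\Lambda}p_k\,\mu(A\cap T^{-k}B)\qquad(A,B\in\A_f).
\]
\item[(MSJ)] Every $T\times T$-invariant measure on $X^2$ with both marginals equal to $\mu$ is carried by the graphs of the powers of $T$.
\end{itemize}
Property (W) is spectral: the powers of the Koopman operator $U_T$ have a weak limit such as $\frac12(\mathrm{Id}+U_T)$. Property (MSJ) follows from the case $n=2$ of (P2), since the marginals of $\mu\otimes\mu$ are not $\sigma$-finite. We say that $N$ is \emph{uniformly integrable} if
\[
\sup_{\mu(A)\le1}\EE\bigl[N(A)\ind{N(A)>m}\bigr]\xrightarrow[m\to\infty]{}0 .
\]
As $\mu$ is continuous, the bound $1$ may be replaced by any positive constant.

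\begin{theo}\label{thm:A}
Let $T$ be ergodic and satisfy {\rm(W)} and {\rm(MSJ)}. An ergodic $T$-point process is a SuShi if and only if it is uniformly integrable. In particular, it is a SuShi as soon as it has moments of some order $q>1$.
\end{theo}

Order $q=1$ is never sufficient, and (MSJ) is necessary (Section~\ref{sec:optimal}). Without (MSJ), we still get a close analog of the Foia\c{s}--Str\u{a}til\u{a} theorem. By a \emph{Poisson cluster process} we mean the sum of the points of a Poisson process on $X^*\setminus\{0\}$. Such a process is infinitely divisible.

\begin{theo}\label{thm:B}
Let $T$ be ergodic and satisfy {\rm(W)}, and let $N$ be an ergodic $T$-point process.
\begin{enumerate}
\item If $N$ is uniformly integrable, it is a Poisson cluster process.
\item If $N$ is integrable and, off the diagonal, $\EE[N\otimes N]\ll\mu\otimes\mu$, then $N$ is Poisson. This is the case if $N$ has the second moment measure of a Poisson process of intensity $\mu$.
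\end{enumerate}
\end{theo}

\begin{theo}\label{thm:C}
The nearly finite Chacon transformation satisfies {\rm(W)} and {\rm(MSJ)}, for every admissible choice of its parameters. A generic transformation preserving $\mu$ is ergodic and satisfies {\rm(W)}. If $T$ is ergodic and satisfies {\rm(W)}, then every ergodic finite or countable self-joining of its Poisson suspension is a Poisson joining.
\end{theo}

The last conclusion is the property \PaP$(\infty)$ of \cite{sushis}. The \PaP\ property comes from work of Parreau and Roy, which we know only through the accounts in \cite{sushis,DS}.

Theorem~\ref{thm:A} needs neither (P1) nor (P2) for $n\ge3$, but it does need (W), which is not among the assumptions of \cite{sushis}. We do not know whether two moments suffice under (P1) and (P2) alone.

Several ideas below have classical sources. Using a time shift that moves different points by different powers of $T$ goes back to del Junco, Rahe and Swanson \cite{JRS}. It is developed through weak limits by Ryzhikov \cite{Ryz}, and through twisting transformations in \cite{nfc}. For non-mixing probability preserving systems, minimal self-joinings of order two imply those of all orders, by work of Glasner, Host, Rudolph and Ryzhikov (see \cite{GHR,Ryz}), and Proposition~\ref{prop:moments} is in the same spirit. The passage from independent random displacements to the Poisson law follows Dobrushin \cite{Dob} and Liggett \cite{Lig}. Lemma~\ref{lem:local} is a concentration estimate in the style of Hal\'asz \cite{Hal}.

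\subsection{Roadmap of the paper}

In Section~\ref{sec:marks} we show that, under (W), $T^{n_j}$ moves a point $x$ close to $T^{\eps_j(x)}x$, for some \emph{mark} $\eps_j(x)\in\Lambda$. Two points are called equivalent if their marks eventually agree.

Section~\ref{sec:moments} contains the main step. Composing many of these shifts makes the points of $N$ perform correlated random walks. A local bound for these walks shows that tuples of inequivalent points have finite moment measures of all orders, although $N$ is only assumed to be integrable.

In Section~\ref{sec:sushis} we deduce that, for uniformly integrable $N$, the equivalence classes form a Poisson process, and we identify these classes under (MSJ). Section~\ref{sec:examples} proves Theorem~\ref{thm:C}.

\section{From a weak limit to marks}\label{sec:marks}

Until the end of Section~\ref{sec:weights}, $T$ need not be ergodic. We assume only that it satisfies (W) and has no invariant set of finite positive measure. In particular $T$ is aperiodic. For maps $\eps_j:X\to\Lambda$, we write $\eps_j(\x):=(\eps_j(x_1),\dots,\eps_j(x_J))$ and
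\[
\Delta_j(B):=\bigl\{x:\ \ind{B}(T^{n_j}x)\ne\ind{B}(T^{\eps_j(x)}x)\bigr\}.
\]

\begin{lemma}\label{lem:marks}
After passing to a subsequence of $(n_j)$, there are measurable maps $\eps_j:X\to\Lambda$ such that:
\begin{itemize}
\item[(a)] $\mu(\Delta_j(B))\to0$ for every $B\in\A_f$;
\item[(b)] $\int g\,\ind{\eps_j(\x)=e}\,d\mu^{\otimes J}\to p^{\otimes J}(e)\int g\,d\mu^{\otimes J}$ for all $J\ge1$, $e\in\Lambda^J$ and $g\in L^1(\mu^{\otimes J})$;
\item[(c)] for almost every $x$, $\eps_j(Tx)=\eps_j(x)$ for all large $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a sequence of bounded Borel sets which covers $X$ and generates the Borel $\sigma$-algebra. Let $\mathcal P_m$ be the partition generated by the first $m$ of them, and $X_m$ their union. Since $\sum p_k=1$, the convergence in (W) also holds when $B$ is the complement of a set in $\A_f$. So it holds for every atom $B$ of $\mathcal P_m$.

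Cut $X_m$ into finitely many sets $A$ on which the atoms containing the points $T^kx$, $k\in\Lambda$, do not depend on $x$. For every other atom $B$, we have $\mu(A\cap T^{-n_j}B)\to0$. Along a subsequence we may thus assume the following: for $x\in X_j$ outside a set of measure $2^{-j}$, there is $k\in\Lambda$ such that $T^{n_j}x$ and $T^kx$ lie in the same atom of $\mathcal P_j$. Let $\eps_j(x)$ be the least such $k$, or $\min\Lambda$ if there is none.

Let $B\in\A_f$ be a union of atoms of some $\mathcal P_m$, and set $D:=\bigcup_{k\in\Lambda}T^{-k}B$. For $j\ge m$,
\[
\mu(\Delta_j(B))\le\mu(D\setminus X_j)+2^{-j}+\mu(T^{-n_j}B\setminus D).
\]
The last term is $\mu(B)-\mu(D\cap T^{-n_j}B)$, which tends to $0$ by (W). Replacing $B$ by $B'$ changes $\mu(\Delta_j(B))$ by at most $(1+\#\Lambda)\mu(B\triangle B')$, so (a) follows by approximation.

Call $A\in\A_f$ \emph{thin} if the sets $T^kA$, $k\in\Lambda$, are pairwise disjoint. By aperiodicity, every set in $\A_f$ is a countable disjoint union of thin sets, up to a null set. If $A$ is thin and $x\in A$, then $\eps_j(x)=k$ if and only if $T^{\eps_j(x)}x\in T^kA$. Hence, by (a),
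\begin{equation}\label{eq:thin}
\mu\Bigl(\bigl(A\cap\{\eps_j=k\}\bigr)\,\triangle\,\bigl(A\cap T^{-n_j}T^kA\bigr)\Bigr)\longrightarrow0 .
\end{equation}
With (W), this gives $\mu(A\cap\{\eps_j=k\})\to p_k\mu(A)$. We get (b) for $J=1$ by density, and then for all $J$ by considering product functions.

Finally, \eqref{eq:thin} applied to $TA$ shows that \eqref{eq:thin} remains true with $\eps_j\circ T$ in place of $\eps_j$. So $\mu(A\cap\{\eps_j\circ T\ne\eps_j\})\to0$, and (c) holds along a subsequence by the Borel--Cantelli lemma.
\end{proof}

These properties survive further extractions. Once the subsequence is fixed, which will be done in Lemma~\ref{lem:pi}, we define a Borel equivalence relation on $X$ by
\[
x\sim y\iff\eps_j(x)=\eps_j(y)\text{ for all large }j .
\]
By (c), almost every point is equivalent to all the points of its orbit.

\begin{lemma}\label{lem:tau}
There are measurable maps $\tau_i:X\to(0,1]$ such that
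\[
\int g\,\ind{\tau_i\le s}\,d\mu\xrightarrow[i\to\infty]{}s\int g\,d\mu\qquad(g\in L^1(\mu),\ 0\le s\le1),
\]
and such that $x\sim y$ implies $\tau_i(x)=\tau_i(y)$ for all large $i$.
\end{lemma}

\begin{proof}
Cut $(0,1]$ into intervals of lengths $p^{\otimes i}(w)$, $w\in\Lambda^i$, and let $t(w)$ be their right endpoints. Fix a dense sequence in $L^1(\mu)$. By Lemma~\ref{lem:marks}(b), we can choose successively $i\le j_1<\dots<j_i$ so that
\[
\sum_{w\in\Lambda^i}\Bigl|\int g\,\ind{(\eps_{j_1},\dots,\eps_{j_i})=w}\,d\mu-p^{\otimes i}(w)\int g\,d\mu\Bigr|\le\frac1i
\]
for the first $i$ functions $g$ of this sequence. Since $\max_wp^{\otimes i}(w)\to0$, the maps $\tau_i:=t(\eps_{j_1},\dots,\eps_{j_i})$ have the required properties.
\end{proof}

\section{Getting moments}\label{sec:moments}

Until the end of Section~\ref{sec:weights}, $N$ is an ergodic $T$-point process of intensity $\mu$, defined on $(\Omega,\PP,S)$.

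\subsection{The joint law of the marks}

The moment measure $M_J:=\EE[N^{\otimes J}]$ need not be $\sigma$-finite. However, by splitting $\Omega$ according to the values of $N$ on bounded sets, we can write it as a countable sum of finite measures. So there is a probability $\nu_J$ on $X^J$ with the same null sets as $M_J+\mu^{\otimes J}$. This family of null sets is preserved by $T^{\times J}$. The projection of $\nu_J$ on any $J'$ coordinates is absolutely continuous with respect to $\nu_{J'}$, and $\nu_1$ is equivalent to $\mu$.

\begin{lemma}\label{lem:pi}
After passing to a subsequence, there are probabilities $\pi_\x$ on $\Lambda^J$, depending measurably on $\x\in X^J$, $J\ge1$, such that
\begin{equation}\label{eq:pi}
\int g\,\ind{\eps_j(\x)=e}\,d\nu_J\longrightarrow\int g\,\pi_\x(e)\,d\nu_J\qquad(g\in L^1(\nu_J),\ e\in\Lambda^J).
\end{equation}
Moreover:
\begin{enumerate}
\item $\pi_\x$ is invariant under $T^{\times J}$ as a function of $\x$, and its one-dimensional marginals are equal to $p$;
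\item for $\nu_J$-almost every $\x$, the marginal of $\pi_\x$ on the coordinates $a,b$ is $\pi_{(x_a,x_b)}$;
\item $\pi_\x=p^{\otimes J}$ for $\mu^{\otimes J}$-almost every $\x$;
\item for $\nu_2$-almost every $(x,y)$, we have $x\sim y$ if and only if $\pi_{(x,y)}$ is carried by the diagonal of $\Lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Weak-$*$ compactness in $L^\infty(\nu_J)$ and a diagonal extraction give \eqref{eq:pi}. By uniqueness of weak-$*$ limits, the above remarks on null sets and Lemma~\ref{lem:marks}(b,c) give (2), (3), and (1) almost everywhere. We make (1) hold everywhere by setting $\pi_\x:=p^{\otimes J}$ on an invariant null set.

Let $H$ be the set of pairs for which $\pi_{(x,y)}$ is carried by the diagonal. By \eqref{eq:pi}, $\nu_2(H\cap\{\eps_j(x)\ne\eps_j(y)\})\to0$. We extract a last subsequence along which these numbers are summable. Then almost every pair in $H$ is equivalent. The converse follows from \eqref{eq:pi} and dominated convergence.
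\end{proof}

Items (3) and (4) show that
\begin{equation}\label{eq:null}
\mu\otimes\mu\,\{(x,y):x\sim y\}=0 .
\end{equation}

\subsection{A random walk on tuples}

Let $\rho_\x$ be the law of $e+b\one$, where $e$ has law $\pi_\x$ and $b$ is an independent fair bit in $\{0,1\}$. The next lemma expresses the invariance of $\PP$ under $S$ and under the $S^{n_j}$. The truncation is what allows us to work without moments.

\begin{lemma}\label{lem:monotone}
Let $V\subset X^J$ be a $T^{\times J}$-invariant Borel set, and $\mathbf A=A_1\times\dots\times A_J$ with $A_a\in\A_f$. For $R\ge0$, set
\[
Y_R:=\int_V\ \sum_{v\in\ZZ^J}\rho_\x^{*R}(v)\,\ind{\mathbf A}(T^v\x)\ dN^{\otimes J}(\x).
\]
Then, for every $K>0$, $\EE[Y_R\wedge K]$ is nondecreasing in $R$.
\end{lemma}

\begin{proof}
Fix $R$. For $w\in\ZZ^J$, put $G(\x,w):=\ind{V}(\x)\sum_v\rho_\x^{*R}(v)\ind{\mathbf A}(T^{v+w}\x)$. Since $V$ and $\rho$ are invariant, $Y_R\circ S^n=\int G(\x,n\one)\,dN^{\otimes J}$ for all $n\in\ZZ$. Define
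\[
Y'_j:=\int G(\x,\eps_j(\x))\,dN^{\otimes J},\qquad Y':=\int\sum_{e\in\Lambda^J}\pi_\x(e)G(\x,e)\,dN^{\otimes J}.
\]
Only finitely many sets $B=T^{-v_a}A_a$ enter the definition of $Y_R$. If $N$ has no point in any of the corresponding sets $\Delta_j(B)$, then $Y_R\circ S^{n_j}=Y'_j$. By Lemma~\ref{lem:marks}(a), this happens with probability tending to $1$. Hence
\[
\EE[Y_R\wedge K]=\lim_j\EE[Y'_j\wedge K].
\]

The integrands defining $Y'_j$ and $Y'$ are bounded by $1$, and vanish outside $D^J$ for some $D\in\A_f$ independent of $j$. Consider the event $H:=\{N(D)\le L,\ Y'<K\}$. The measure $\EE[\ind{H}N^{\otimes J}]$ is finite on $D^J$ and absolutely continuous with respect to $\nu_J$. So \eqref{eq:pi} gives $\EE[\ind{H}Y'_j]\to\EE[\ind{H}Y']$. Since $Y'_j\wedge K\le\ind{H}Y'_j+K\ind{H^c}$, we obtain
\[
\EE[Y_R\wedge K]\le\EE[\ind{H}Y']+K\,\PP(H^c).
\]
As $L\to\infty$, the right-hand side tends to $\EE[Y'\wedge K]$. Finally $Y_{R+1}=\frac12(Y'+Y'\circ S)$, so $\EE[Y'\wedge K]\le\EE[Y_{R+1}\wedge K]$ by concavity.
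\end{proof}

\begin{lemma}\label{lem:local}
Fix a finite set $\Lambda'\subset\ZZ$, $J\ge1$ and $\delta>0$. There are $C,c>0$ with the following property. If $\rho$ is a probability on $(\Lambda')^J$ with mean $\bar m\one$ and covariance matrix at least $\delta\,\mathrm{Id}$, then for all $R\ge1$ and $v\in\ZZ^J$,
\[
\rho^{*2R}(v)\le C\prod_{a=1}^Jw_R(v_a),\qquad\text{where }w_R(d):=R^{-1/2}e^{-c(d-2R\bar m)^2/R}.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the diameter of $\Lambda'$. Choose $\beta>0$ such that $\beta(\#\Lambda')^J$ is smaller than both $1$ and $\delta/(J\ell^2)$. The set $\{e:\rho(e)\ge\beta\}$ is nonempty. It is not contained in an affine hyperplane, for otherwise the variance in the normal direction would be at most $\beta(\#\Lambda')^JJ\ell^2<\delta$. So it contains affinely independent points $e_0,\dots,e_J$. For $\theta\in\TT^J$,
\begin{align*}
|\widehat\rho(\theta)|^2&=1-\sum_{e,e'}\rho(e)\rho(e')\bigl(1-\cos2\pi\langle\theta,e-e'\rangle\bigr)\\
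&\le\exp\Bigl(-\beta^2\sum_{i=1}^J\bigl(1-\cos2\pi\langle\theta,e_i-e_0\rangle\bigr)\Bigr).
\end{align*}
The map $\theta\mapsto(\langle\theta,e_i-e_0\rangle)_{1\le i\le J}$ is a surjective endomorphism of $\TT^J$, so it preserves Haar measure. Therefore
\[
\|\rho^{*R}\|_\infty\le\int_{\TT^J}|\widehat\rho|^R\le\Bigl(\int_\TT e^{-\beta^2R(1-\cos2\pi s)/2}\,ds\Bigr)^J\le C_0R^{-J/2}.
\]

Set $r:=\|v-2R\bar m\one\|_\infty$. If two independent vectors of law $\rho^{*R}$ add up to $v$, one of them is at sup-distance at least $r/2$ from its mean. By Hoeffding's inequality,
\[
\rho^{*2R}(v)\le2\,\|\rho^{*R}\|_\infty\cdot2J\,e^{-r^2/(2\ell^2R)}.
\]
It remains to note that $r^2\ge\frac1J\sum_a(v_a-2R\bar m)^2$.
\end{proof}

\subsection{Inequivalent points have all moments}

We use the mean ergodic theorem in the following form, which is checked on invariant functions and on coboundaries. Let $w_R\ge0$ be weights on $\ZZ$ such that $\sum_dw_R(d)\to\kappa$ and $\sum_d|w_R(d+1)-w_R(d)|\to0$. For a measure preserving map, the weighted ergodic sums of an $L^2$ function converge in $L^2$ to $\kappa$ times its projection on the invariant functions. On a probability space the same holds in $L^1$. This applies to the weights of Lemma~\ref{lem:local}. By the local limit theorem, it also applies to $w_R=p^{*R}$.

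\begin{prop}\label{prop:moments}
For every $J\ge1$, the restriction of $M_J$ to the set of tuples of pairwise inequivalent points is at most $C_J\,\mu^{\otimes J}$, for some finite constant $C_J$.
\end{prop}

\begin{proof}
For $\delta>0$, let $V_\delta\subset X^J$ be the invariant set where the covariance matrix of $\rho_\x$ is at least $\delta\,\mathrm{Id}$. We apply Lemma~\ref{lem:monotone} with $V=V_\delta$. All coordinates of all the $\rho_\x$ have the same mean $\frac12+\sum_kkp_k$. So Lemma~\ref{lem:local} gives
\[
Y_{2R}\le C\prod_{a=1}^J\Bigl(\sum_{d\in\ZZ}w_R(d)\,N(A_a)\circ S^d\Bigr).
\]
Since $S$ is ergodic, the right-hand side converges in probability to $C\kappa^J\mu^{\otimes J}(\mathbf A)$. Hence $\EE[Y_0\wedge K]\le C\kappa^J\mu^{\otimes J}(\mathbf A)$ for every $K$. Now $\EE[Y_0]=M_J(V_\delta\cap\mathbf A)$. Letting $K\to\infty$ and extending from rectangles to Borel sets, we get
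\begin{equation}\label{eq:bound}
M_J|_{V_\delta}\le C(J,\delta)\,\mu^{\otimes J}.
\end{equation}

Take first $J=2$, and suppose that the covariance matrix of $\rho_{(x,y)}$ is singular. Then $\theta_1(e_1+b)+\theta_2(e_2+b)$ is a.s.\ constant for some $\theta\ne0$. As $b$ is independent of $e$, this forces $\theta_1+\theta_2=0$. So $e_1-e_2$ is constant, and the constant is $0$ because $e_1$ and $e_2$ have the same law. By Lemma~\ref{lem:pi}(4), $M_2$-almost every inequivalent pair therefore belongs to some $V_{1/n}$. By \eqref{eq:bound}, the restriction of $M_2$ to inequivalent pairs is absolutely continuous with respect to $\mu\otimes\mu$. Lemma~\ref{lem:pi}(3) then shows that $\pi_{(x,y)}=p\otimes p$ for $M_2$-almost every inequivalent pair.

Now let $J$ be arbitrary. By Lemma~\ref{lem:pi}(2), for $M_J$-almost every tuple $\x$ of pairwise inequivalent points, the coordinates of $\pi_\x$ are pairwise independent with law $p$. So $\x\in V_\delta$, where $\delta>0$ is the variance of $p$, and \eqref{eq:bound} concludes the proof.
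\end{proof}

\section{Getting SuShis}\label{sec:sushis}

\subsection{Clusters form a Poisson process}

A \emph{cluster} of $N$ is a nonempty intersection of $N$ with an equivalence class of $\sim$. It is an element of $Z:=X^*\setminus\{0\}$. Let $\widehat N:=\sum_\xi\delta_\xi$ be the point process on $Z$ formed by the clusters, and let $Q$ be its intensity. Almost surely $T^kx\sim x$ for all $x\in N$ and $k\in\ZZ$, so the clusters of $N\circ S$ are the images under $T_*$ of those of $N$. Thus $Q$ is $T_*$-invariant. It is $\sigma$-finite, because $Q\{\xi:\xi(B)>0\}\le\mu(B)$.

\begin{prop}\label{prop:poisson}
If $Q$ has no $T_*$-invariant set of finite positive measure, then $\widehat N$ is a Poisson process.
\end{prop}

\begin{proof}
Call $f:Z\to[0,1]$ a \emph{cylinder function} if $f(\xi)=F(\xi(A_1),\dots,\xi(A_r))$, where $A_a\in\A_f$ and $F(0,\dots,0)=0$. Such a function belongs to $L^1(Q)\cap L^2(Q)$, and $\Phi f:=\sum_kp_k\,f\circ T_*^k$ is again a cylinder function. Set
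\[
\mathcal L(f):=\EE\Bigl[\prod_{\xi\in\widehat N}\bigl(1-f(\xi)\bigr)\Bigr].
\]
We first show that $\mathcal L(f)=\mathcal L(\Phi f)$.

Let $D:=\bigcup_a\bigcup_{k\in\Lambda}T^{-k}A_a$. Enumerate measurably the clusters $\xi_1,\dots,\xi_K$ which meet $D$, and choose measurably a point $x_i\in\xi_i\cap D$ in each. With probability tending to $1$, $N$ has no point in $\bigcup_a\Delta_j(A_a)$, and equivalent points of $N\cap D$ have the same mark $\eps_j$. On this event, $f(T_*^{n_j}\xi_i)=f(T_*^{\eps_j(x_i)}\xi_i)$, and $f(T_*^{n_j}\xi)=0$ for every other cluster $\xi$. By invariance of $\PP$ under $S^{n_j}$,
\[
\mathcal L(f)=\lim_j\ \sum_{J\ge0}\ \sum_{e\in\Lambda^J}\EE\bigl[W_{J,e}\,\ind{\eps_j(x_1,\dots,x_J)=e}\bigr],
\]
where $W_{J,e}:=\ind{K=J}\prod_{i\le J}\bigl(1-f(T_*^{e_i}\xi_i)\bigr)$.

The points $x_1,\dots,x_J$ are pairwise inequivalent. By Proposition~\ref{prop:moments}, their law under the measure $W_{J,e}\,d\PP$ has a density with respect to $\mu^{\otimes J}$. By Lemma~\ref{lem:marks}(b), the expectation above therefore tends to $p^{\otimes J}(e)\,\EE[W_{J,e}]$. For each $J$, the sum over $e$ is at most $\PP(K=J)$, so we may pass to the limit term by term. The result is $\mathcal L(\Phi f)$.

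By iteration, $\mathcal L(f)=\mathcal L(\Phi^Rf)$ for all $R$. The mean ergodic theorem for $S$ gives
\[
\sum_{\xi\in\widehat N}\Phi^Rf(\xi)=\sum_dp^{*R}(d)\Bigl(\int f\,d\widehat N\Bigr)\circ S^d\longrightarrow\int f\,dQ\quad\text{in }L^1(\PP).
\]
By hypothesis, $L^2(Q)$ contains no nonzero invariant function, so
\[
\EE\Bigl[\sum_{\xi\in\widehat N}\bigl(\Phi^Rf(\xi)\bigr)^2\Bigr]=\|\Phi^Rf\|_{L^2(Q)}^2\longrightarrow0 .
\]
Since $|\prod(1-a_i)-e^{-\sum a_i}|\le\frac12\sum a_i^2$ for $a_i\in[0,1]$, we conclude that $\mathcal L(f)=\exp(-\int f\,dQ)$.

Taking step functions for $f$, we see that the numbers of clusters in disjoint cylinder sets are independent Poisson variables. The sets whose indicators are cylinder functions form a ring which generates the $\sigma$-algebra of $Z$, and countably many of them cover $Z$. Hence $\widehat N$ is Poisson.
\end{proof}

\subsection{Uniform integrability provides weights}\label{sec:weights}

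For the application to joinings, we use a local form of uniform integrability:
\begin{itemize}
\item[(U)] for every bounded $B$, the variables $N(A)$, where $A\subset\bigcup_kT^kB$ and $\mu(A)\le1$, are uniformly integrable.
\end{itemize}
The marks will let us gather many points of a cluster in a set of bounded measure. Property (U) limits this, and the outcome is an invariant way of spreading a finite mass over each cluster.

\begin{lemma}\label{lem:weights}
Under {\rm(U)}, there is a measurable $\gamma:X\times\Omega\to[0,1]$ such that, almost surely, for all $x\in N(\omega)$,
\[
\gamma(x,\omega)>0,\qquad\gamma(Tx,S\omega)=\gamma(x,\omega),\qquad\sum_{y\in N(\omega),\ y\sim x}\gamma(y,\omega)\le1 .
\]
\end{lemma}

\begin{proof}
Let $\mathsf C(dx,d\omega):=N(\omega)(dx)\,\PP(d\omega)$ be the Campbell measure. It is invariant under $T\times S$, and its first marginal is $\mu$. Fix a bounded set $B$ and an integer $m\ge1$, and put
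\[
\eta_B(m):=\sup\Bigl\{\EE\bigl[N(A)\ind{N(A)>m}\bigr]:\ A\subset\bigcup_kT^kB,\ \mu(A)\le\mu(B)+1\Bigr\}.
\]
By (U), $\eta_B(m)\to0$ as $m\to\infty$. For $L\ge1$, set $u:=\frac1L\sum_{t=0}^{L-1}\ind{B}\circ T^t$ and
\[
\Gamma:=\bigl\{(x,\omega):\ \#\{y\in N(\omega):\ y\sim x,\ u(y)\ge u(x)\}\le m\bigr\}.
\]
A cluster has at most $m$ points in $\Gamma$: among any $m+1$ of its points, one with the least value of $u$ is not in $\Gamma$.

Consider the sets $A_i:=\{\tau_i\le u\}$, which are contained in $\{u>0\}\in\A_f$. As $u$ takes finitely many values, Lemma~\ref{lem:tau} gives
\[
\mu(A_i)\to\int u\,d\mu=\mu(B),\qquad\int_{\Gamma^c}\ind{A_i}(x)\,d\mathsf C\to\int_{\Gamma^c}u(x)\,d\mathsf C .
\]
If $(x,\omega)\notin\Gamma$, there are $m+1$ points $y\in N(\omega)$ with $y\sim x$ and $u(y)\ge u(x)$. For large $i$ they all satisfy $\tau_i(y)=\tau_i(x)$, so that $x\in A_i$ implies $N(A_i)>m$. By dominated convergence,
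\[
\int_{\Gamma^c}u(x)\,d\mathsf C\le\limsup_i\EE\bigl[N(A_i)\ind{N(A_i)>m}\bigr]\le\eta_B(m).
\]

Now let $\gamma_L:=\frac1L\sum_{t=0}^{L-1}\ind{\Gamma}\circ(T\times S)^{-t}$. Its sum over any cluster is at most $m$. Moreover $|\gamma_L\circ(T\times S)-\gamma_L|\le2/L$, and
\[
\int_{B\times\Omega}(1-\gamma_L)\,d\mathsf C=\int_{\Gamma^c}u(x)\,d\mathsf C\le\eta_B(m).
\]
By Mazur's lemma, applied in $L^2$ of a probability equivalent to $\mathsf C$, some convex combinations of the $\gamma_L$, with $L\to\infty$, converge $\mathsf C$-almost everywhere. Their limit $\gamma_{B,m}$ is invariant. By Fatou's lemma, its sum over any cluster is at most $m$, and $\int_{B\times\Omega}(1-\gamma_{B,m})\,d\mathsf C\le\eta_B(m)$.

Take bounded sets $B_l$ increasing to $X$, and $\gamma:=\sum_{l,m\ge1}2^{-l-m}m^{-1}\gamma_{B_l,m}$. The set $\{\gamma=0\}\cap(B_l\times\Omega)$ has measure at most $\eta_{B_l}(m)$ for every $m$, so it is null.
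\end{proof}

From now on we write $\gamma(x)$ for $\gamma(x,\omega)$.

\begin{theo}\label{thm:cluster}
Assume that $T$ satisfies {\rm(W)} and has no invariant set of finite positive measure. If the ergodic $T$-point process $N$ has intensity $\mu$ and satisfies {\rm(U)}, then its clusters form a Poisson process.
\end{theo}

\begin{proof}
Let $Z_0\subset Z$ be invariant with $Q(Z_0)<\infty$. The measure
\[
A\longmapsto\EE\Bigl[\sum_{\xi\in\widehat N\cap Z_0}\ \sum_{x\in\xi\cap A}\gamma(x)\Bigr]
\]
is $T$-invariant, is at most $\mu$, and has total mass at most $Q(Z_0)$. Its density is an invariant function in $L^1(\mu)$, so it vanishes. As $\gamma>0$, we get $Q(Z_0)=0$, and Proposition~\ref{prop:poisson} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In both cases $N$ is integrable. Leaving aside the case $N=0$, we rescale $\mu$ so that it is the intensity of $N$. Then (1) follows from Theorem~\ref{thm:cluster}. In case (2), \eqref{eq:null} shows that all clusters are singletons. So $Q$ is identified with $\mu$, and we conclude by Proposition~\ref{prop:poisson}.
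\end{proof}

\subsection{Clusters are finite pieces of orbits}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $N\ne0$ be ergodic and uniformly integrable. Again we may assume that its intensity is $\mu$. Consider the measure
\[
\sigma:=\EE\Bigl[\sum_{x,y\in N,\ x\sim y}\gamma(x)\gamma(y)\,\delta_{(x,y)}\Bigr].
\]
It is symmetric and $T\times T$-invariant, and its marginals are at most $\mu$. By ergodicity of $T$, both are equal to $a\mu$ for some $a>0$. By (MSJ), $\sigma$ is carried by the graphs of the powers of $T$. As $\gamma>0$, equivalent points of $N$ almost surely lie on the same orbit. The clusters are therefore the nonempty intersections of $N$ with the orbits of $T$.

Next we show that they are finite. For $k\in\ZZ$, the measure
\[
\lambda_k(A):=\EE\Bigl[\sum_{x\in N\cap A}\gamma(x)\,\ind{T^kx\in N}\Bigr]
\]
is invariant and at most $\mu$, so $\lambda_k=a_k\mu$ for some $a_k\ge0$. For $A\in\A_f$,
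\begin{align*}
\EE\Bigl[\sum_{x\in N\cap A}\gamma(x)\,\#\{k:T^kx\in N\}\Bigr]&=\sum_k\lambda_k(A)=\sum_k\lambda_k(T^{-k}A)\\
&=\EE\Bigl[\sum_{y\in N\cap A}\ \sum_{x\in N,\ x\sim y}\gamma(x)\Bigr]\le\mu(A).
\end{align*}
Since $\gamma>0$, all clusters are finite.

Each cluster can thus be written as $\sum_{k\in F}\delta_{T^kx}$, for a unique point $x$ and a unique finite set $F\subset\ZZ$ with $\min F=0$. Let $N_F$ be the $T$-point process formed by the points $x$ associated with a given $F$. Its intensity is invariant and at most $\mu$, hence of the form $\alpha_F\mu$. By Theorem~\ref{thm:cluster}, the $N_F$ are independent Poisson processes. We have $N=\sum_F\sum_{k\in F}T_*^kN_F$ and $\sum_F\alpha_F\#F=1$, so $N$ is a SuShi.

Conversely, let $N=\sum_{i\ge1}\sum_{k\in F_i}T_*^kN_i$ be a SuShi, and let $A$ range over the sets of measure at most $1$. For each $n$, the contribution of the indices $i\le n$ to $N(A)$ is bounded in $L^2$. The rest has expectation at most $\sum_{i>n}\alpha_i\#F_i$, which tends to $0$. So $N$ is uniformly integrable.

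Finally, assume that $N$ has moments of order $q>1$. It is enough to show that $\sup_{\mu(A)\le1}\|N(A)\|_q<\infty$. Otherwise, there are sets $A_n$ with $\mu(A_n)\le1$ and $\|N(A_n)\|_q\ge n^3$. Cut $A_n$ into $n^2$ pieces of equal measure. One of them, say $A'_n$, satisfies $\|N(A'_n)\|_q\ge n$. Then $A:=\bigcup_nA'_n$ has finite measure and $\|N(A)\|_q=\infty$, a contradiction.
\end{proof}

\subsection{Optimality}\label{sec:optimal}

\begin{prop}
Let $T$ be ergodic.
\begin{enumerate}
\item There is an integrable ergodic $T$-point process which is not a SuShi.
\item If {\rm(MSJ)} fails, there is an ergodic $T$-point process with moments of all orders which is not a SuShi.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Proposition~2.2 of \cite{sushis} provides a $T$-point process of intensity $\mu$ which gives infinite mass to every orbit it meets. Integrating the intensities of its ergodic components over any measurable set of components gives an invariant measure which is at most $\mu$, hence a multiple of $\mu$. So almost every component has intensity proportional to $\mu$, and we pick a nonzero one. It is not a SuShi, because a SuShi gives finite mass to every orbit.

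(2) Take a self-joining which is not carried by the graphs of the powers of $T$, and let $\sigma\ne0$ be its restriction to the complement of these graphs. Its marginals are $a\mu$ and $b\mu$ for some $a,b>0$. So $\sigma$ has no invariant set of finite positive measure, and its Poisson suspension is ergodic. Let $N$ be the sum of the two projections of the Poisson process of intensity $\sigma$. This is an ergodic $T$-point process with moments of all orders. Off the graphs, its second moment measure is at least $(a+b)^2\mu\otimes\mu+\sigma$. For a SuShi of the same intensity, it would be exactly $(a+b)^2\mu\otimes\mu$.
\end{proof}

\section{Examples and application to Poisson joinings}\label{sec:examples}

The three propositions of this section together prove Theorem~\ref{thm:C}.

\subsection{The nearly finite Chacon transformation}

We need the following features of the rank-one construction in \cite[Section~2]{nfc}. Tower $n$ has height $h_n$, and its levels have measure $3^{-n}$. There is a sequence $(s_\ell)$ of exceptional steps, with $s_\ell-s_{\ell-1}>2\ell$. At every other step, the tower is cut into three equal columns, one spacer is put above the middle column, and the columns are stacked. The resulting transformation is ergodic and satisfies (P1) and (P2), by the main results of \cite{nfc}.

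\begin{prop}\label{prop:nfc}
The nearly finite Chacon transformation satisfies {\rm(MSJ)}, and satisfies {\rm(W)} with $p_0=p_{-1}=\frac12$.
\end{prop}

\begin{proof}
We have seen that (P2) implies (MSJ). Let $n:=s_\ell+1$ and $r:=s_{\ell+1}-n$. Tower $n+r$ contains $3^r$ copies of tower $n$. By induction on the number of steps, exactly half of the $3^r-1$ pairs of consecutive copies are separated by one spacer, and the others by none. So if $E$ is a level of tower $n$ other than the bottom one, $T^{h_n}$ sends a proportion $(1-3^{-r})/2$ of $E$ into $E$, and another part of the same size into $T^{-1}E$. For unions $A,B$ of levels of tower $n$, we get
\[
\Bigl|\mu(A\cap T^{-h_n}B)-\tfrac12\mu(A\cap B)-\tfrac12\mu(A\cap TB)\Bigr|\le3^{-r}\mu(A)+3^{-n}.
\]
A level of any tower is a union of levels of each later tower, and finite unions of levels are dense in $\A_f$. Letting $\ell\to\infty$ gives (W).
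\end{proof}

\subsection{Generic transformations}

Endow the group of invertible transformations preserving $\mu$ with the weak topology, which is Polish. The ergodic transformations form a dense $G_\delta$ set, and the conjugacy class of each of them is dense \cite{Sac,CK}.

\begin{prop}
The ergodic transformations satisfying {\rm(W)} with $p_0=p_{-1}=\frac12$ form a dense $G_\delta$ set.
\end{prop}

\begin{proof}
Let $d$ metrize the weak operator topology on the contractions of $L^2(\mu)$. Property (W) with this $p$ defines the $G_\delta$ set
\[
\bigcap_{i\ge1}\bigcup_{n\in\ZZ}\Bigl\{T:\ d\bigl(U_T^n,\tfrac12(\mathrm{Id}+U_T^{-1})\bigr)<\tfrac1i\Bigr\}.
\]
This set is invariant under conjugacy, and it contains an ergodic transformation by Proposition~\ref{prop:nfc}. Hence it is dense.
\end{proof}

A generic transformation is also rigid \cite{AS}, so its centralizer is uncountable. Theorem~\ref{thm:B} and the next proposition therefore apply to bases with uncountably many ergodic self-joinings.

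\subsection{The \PaP\ property}

Let $I\subset\mathbb N$, and consider the Poisson suspensions of the systems $(X,\alpha_i\mu,T)$, $i\in I$, where $\alpha_i>0$. Following \cite{sushis}, a joining of these suspensions is a \emph{Poisson joining} if it arises as follows. One is given a $\sigma$-finite measure preserving system $(Z,Q)$, invariant sets $Z_i\subset Z$, and equivariant maps $\varphi_i:Z_i\to X$ sending $Q|_{Z_i}$ to $\alpha_i\mu$. The joining is the law of $\bigl((\varphi_i)_*(\mathcal N|_{Z_i})\bigr)_{i\in I}$, where $\mathcal N$ is a Poisson process of intensity $Q$.

\begin{prop}
If $T$ is ergodic and satisfies {\rm(W)}, every ergodic joining of these suspensions is a Poisson joining.
\end{prop}

\begin{proof}
An ergodic joining provides Poisson $T$-point processes $N_i$ of intensities $\alpha_i\mu$, defined on the same ergodic system. Equip $X':=X\times I$ with the sum of the two distances, the measure $\mu':=\sum_i\alpha_i\,\mu\otimes\delta_i$ and the transformation $T':=T\times\mathrm{Id}$. Then $T'$ satisfies (W) and has no invariant set of finite positive measure.

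The process $N':=\sum_iN_i\otimes\delta_i$ is an ergodic $T'$-point process of intensity $\mu'$. It satisfies (U), because a bounded set meets only finitely many copies of $X$. By Theorem~\ref{thm:cluster}, its clusters form a Poisson process on a space $(Z,Q)$.

Since $N_i$ is Poisson, the pairs of distinct points of $N'$ in $X\times\{i\}$ have intensity $\mu'\otimes\mu'$. By \eqref{eq:null}, a cluster has at most one point in $X\times\{i\}$. Let $Z_i$ be the set of configurations having exactly one point there, and let $\varphi_i$ give the position of this point in $X$. Then $N_i=(\varphi_i)_*(\widehat{N'}|_{Z_i})$, and taking expectations shows that $\varphi_i$ sends $Q|_{Z_i}$ to $\alpha_i\mu$.
\end{proof}

\section{Conclusion}

For ergodic transformations satisfying (W), the picture is complete: SuShis are exactly the uniformly integrable ergodic $T$-point processes when (MSJ) holds, and this description fails otherwise. One case of the first question of \cite{sushis} remains open. If $T$ satisfies (P1) and (P2) but not (W), must a square integrable ergodic $T$-point process be a SuShi? Our method needs a weak limit which loses no mass, so it says nothing about transformations for which $\mu(A\cap T^{-n}A)\to0$ for all $A\in\A_f$. It would also be interesting to describe the ergodic $T$-point processes over the nearly finite Chacon transformation which are not uniformly integrable. Are they all infinitely divisible?

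\end{document}
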